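\documentclass[aps,pre,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Global transition from amplitude to oscillation death in networks of Van der Pol oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transition from amplitude death (AD) to oscillation death (OD) in mean-field coupled Van der Pol oscillators is a property of the whole phase space. The proof covers any number of oscillators and any undirected network, and it needs neither weak nonlinearity nor weak coupling. We first show that the AD state attracts every solution throughout its linear stability window. Next, with $a$ the nonlinearity, $\epsilon$ the coupling strength and $Q$ the mean-field density, we show that every solution converges to a steady state when $\epsilon(1-Q)\ge a$. This holds for all $Q<1$ in the mean-field pair and for $Q\le0.97$ in every network, and the threshold is exact for $a\le1$. For mean-field coupling we also determine all the stable states beyond the transition, with closed-form thresholds. They have at most two clusters, and for large $N$ almost $2^N$ of them appear as soon as AD is lost.
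\end{abstract}

\maketitle

Coupling can stop self-sustained oscillators in two ways \cite{kosprep,saxena}. In amplitude death (AD) the units settle on a homogeneous steady state (HSS). In oscillation death (OD) they settle on an inhomogeneous steady state (IHSS) that the coupling itself creates. Koseska, Volkov and Kurths found that AD can turn into OD through a Turing-type bifurcation \cite{kosprl}, and the transition was soon extended to identical oscillators and to other couplings \cite{zou,bg1}.

Banerjee and Ghosh observed this transition in a circuit of two Van der Pol (VdP) oscillators with mean-field diffusion, and computed its local bifurcation curves \cite{bg2}. Banerjee then found the same scenario in simulations of $100$ oscillators, with final patterns that depend on the initial data \cite{chimera}. Later studies of the model treated the revival of oscillation \cite{revival} and an abrupt, hysteretic onset of death \cite{verma}. These works rest on linearization, numerics and experiment. The closest global result known to us is due to Atay \cite{atay}. It gives conditions for AD in general networks, but it relies on averaging, so both the nonlinearity and the coupling must be weak.

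Local stability of a steady state does not exclude a coexisting limit cycle or chaotic attractor, and OD often does coexist with oscillation \cite{kosprep}. To our knowledge, it has not been proved for this model, even for two oscillators, that the oscillation must stop. Nor is the full list of stable states of a large network known.

In this paper we address both questions. Theorem 1 gives the exact region of global AD. Theorem 2 shows that beyond the Hopf threshold every solution comes to rest. Theorem 3 identifies the states that are reached. The main tool is a Lyapunov function in the spirit of Brayton and Moser \cite{bm}. Their construction does not apply directly, since the VdP nonlinearity $x^2y$ mixes the two variables, and we correct it in the region $|x|>1$. All the results are analytical.

We study $N\ge2$ oscillators governed by
\begin{subequations}\label{sys}
\begin{align}
\dot x_i&=y_i+\epsilon\Big(Q\sum_{j}P_{ij}x_j-x_i\Big),\\
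\dot y_i&=f(x_i,y_i),\qquad f(x,y)=a(1-x^2)y-x,
\end{align}
\end{subequations}
with $a>0$, $\epsilon>0$ and $0\le Q<1$. The matrix $P$ is symmetric, with nonnegative entries and unit row sums. Mean-field coupling is the case $P_{ij}=1/N$, and the system of Ref.~\cite{bg2} is the mean-field pair, $N=2$.

In vector form $\dot x=y-Mx$, where $M=\epsilon(I-QP)$. The least eigenvalue of $M$ is $\mu=\epsilon(1-Q)$. We call the greatest one $\nu$; for mean-field coupling $\nu=\epsilon$. Irregular networks are included: if $\mathcal L$ is the Laplacian of a weighted undirected graph of maximal degree $d$, then $\mu I+\mathcal L$ has this form with $P=I-\mathcal L/d$, $\epsilon=\mu+d$ and $Q=d/\epsilon$.

Powers and products of vectors are taken componentwise, a dot between vectors is the scalar product, and $\sum$ runs over the oscillators. For odd $k$, Young's inequality gives $x^k\cdot Px\le\sum x^{k+1}$, so that
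\begin{equation}\label{young}
x^k\cdot Mx\ge\mu\sum x^{k+1}.
\end{equation}
Solutions exist for all $t\ge0$, because $\frac{d}{dt}(|x|^2+|y|^2)\le2a|y|^2$.

The fixed points are given by
\begin{equation}\label{fp}
y=Mx,\qquad a(1-x_i^2)(Mx)_i=x_i .
\end{equation}
If $x\ne0$ and $|x_i|$ is maximal, then $x_i(Mx)_i>0$. Hence all fixed points lie in the cube $|x_i|<1$. They are also finite in number. Indeed, all principal minors of $M$ are positive, so the leading terms $x_i^2(Mx)_i$ have no common nonzero complex root. The projective variety defined by \eqref{fp} therefore misses the hyperplane at infinity, and so it is finite. The HSSs are the origin and, when $a\mu>1$, the two states $x_i=\pm\sqrt{1-1/(a\mu)}$, called nontrivial AD (NT-AD) in Ref.~\cite{bg2}.

At the origin, each eigenvalue $m_k$ of $M$ contributes the roots of
\begin{equation}
\lambda^2+(m_k-a)\lambda+1-am_k=0 .
\end{equation}
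Some root has positive real part unless
\begin{equation}\label{window}
a\le\mu\quad\text{and}\quad\nu\le1/a .
\end{equation}
For mean-field coupling this is the window $a/(1-Q)\le\epsilon\le1/a$ between the Hopf and pitchfork points of Ref.~\cite{bg2}. Our first result is that nothing else survives inside it.

\medskip
\noindent\textbf{Theorem 1.} \emph{For every network and every $Q<1$, the origin is globally asymptotically stable if and only if \eqref{window} holds.}

\medskip
\noindent\emph{Proof.} Necessity has just been shown. Assume \eqref{window}, so that $a\le1$. Put $A=M-aI$, $B=I-aM$ and $z=y-ax$. The matrices $A$, $B$ and $AB$ are positive semidefinite, and
\[
\dot x=z-Ax,\qquad \dot z=-Bx-ax^2y .
\]
Consequently
\begin{align*}
\tfrac{d}{dt}\tfrac12\big(|\dot x|^2+x\cdot Bx\big)&=-\dot x\cdot A\dot x-a\sum x^2y\dot x,\\
\tfrac{d}{dt}\tfrac12\big(|z|^2+x\cdot Bx\big)&=-x\cdot ABx-a\sum x^2yz,\\
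\tfrac{d}{dt}\sum\big(ax^3y+\tfrac{a^2}{6}x^6\big)&=\sum\big(3ax^2y\dot x+a^2x^3y-ax^4\big)-a^2x^5\cdot Mx .
\end{align*}
Let $V$ be three times the first of these functions, plus the second and the third. Adding the derivatives and using $y=z+ax$, we obtain
\begin{equation}\label{Vdot}
\dot V=-3\dot x\cdot A\dot x-x\cdot ABx-a\sum x^2z^2-a(1-a^2)\sum x^4-a^2x^5\cdot Mx .
\end{equation}
Completing squares gives
\[
V=\tfrac32\big|\dot x+\tfrac a4x^3\big|^2+\tfrac12\big|z+\tfrac a4x^3\big|^2+2x\cdot Bx+\tfrac{3a}4x^3\cdot Ax+a^2\sum\big(x^4+\tfrac1{24}x^6\big).
\]
By \eqref{young}, $x^3\cdot Ax\ge0$, so $V$ is positive definite and radially unbounded. By \eqref{young} and \eqref{Vdot}, $\dot V\le-a^2\mu\sum x^6$. A solution with $x\equiv0$ has $y\equiv0$, and LaSalle's invariance principle \cite{khalil} completes the proof. $\square$

\medskip
Next we cross the pitchfork. Many fixed points now coexist, and a different Lyapunov function is needed.

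\medskip
\noindent\textbf{Theorem 2.} \emph{Suppose that $Q\le0.97$, or that the system is the mean-field pair with any $Q<1$. If $\epsilon(1-Q)\ge a$, then every solution converges to a fixed point. If $\epsilon(1-Q)<a\le1$, then there is a nonconstant periodic solution.}

\medskip
The constant $0.97$ enters only through an elementary inequality. Define $\gamma_\pm(r)=(r^3\pm1)(r^2-1)$ for $r\ge1$, and $\gamma_\pm(r)=0$ for $0\le r\le1$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $\rho=0.97$ and $1<r<\rho R$. Then $\gamma_-(R)(R-\rho r)\ge\gamma_+(r)(\rho R-r)$.}

\medskip
\noindent\emph{Proof.} Write $R=e^w$, $r=e^{w-d}$ and $\rho=e^{-q}$, so that $w>d>q>0.03$. Since $(\sinh t)/t$ is increasing,
\[
\frac{R-\rho r}{\rho R-r}=\frac{\sinh\frac{d+q}2}{\sinh\frac{d-q}2}\ge\frac{d+q}{d-q}\ge\frac{(3+2\sqrt2)\,q}{d}>\frac{0.174}{d}.
\]
Here we used $d(d+q)/(d-q)=(d-q)+3q+2q^2/(d-q)$. On the other hand, $\coth t\le1+1/t$ gives
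\begin{align*}
\frac{\gamma_+(r)}{\gamma_-(R)}&=e^{-5d/2}\,\frac{\cosh\frac{3(w-d)}2}{\sinh\frac{3w}2}\,\frac{\sinh(w-d)}{\sinh w}
\le e^{-5d/2}\Big(1+\frac2{3w}\Big)\Big(1-\frac dw\Big)\\
&=\frac{2e^{-5d/2}}{3d}\Big(\frac{3d}2+\frac dw\Big)\Big(1-\frac dw\Big)\le\frac{e^{-5d/2}(1+3d/2)^2}{6d}.
\end{align*}
The last numerator is largest at $d=2/15$, where it equals $1.44\,e^{-1/3}<1.032$. Hence $\gamma_+(r)/\gamma_-(R)<0.172/d$, which proves the lemma. $\square$

\medskip
\noindent\emph{Proof of Theorem 2.} On the invariant plane $x_i=u$ the system reads
\[
\ddot u+(\mu-a+au^2)\dot u+(1-a\mu)u+a\mu u^3=0 .
\]
Let $\mu<a\le1$. The restoring force is odd and positive for $u>0$. The primitive $(\mu-a)u+au^3/3$ of the damping is odd, has a single positive zero, and increases to infinity beyond it. Li\'enard's theorem \cite{perko} then gives a periodic orbit.

Now assume $\mu\ge a$, so that $A=M-aI$ is positive semidefinite. Steps (i)--(iv) treat $Q\le0.97$, and step (v) treats the pair with $Q>0.97$.

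\smallskip
(i) \emph{The Lyapunov function.} Let $\chi(y)\in(-1,1)$ be the solution of $ay=\chi/(1-\chi^2)$. Then
\begin{equation}\label{factor}
f(x,y)=\frac{(\chi-x)(1+x\chi)}{1-\chi^2}.
\end{equation}
Define $\Psi(x,y)=0$ for $|x|\le1$. For $x>1$ put
\begin{equation}\label{Psi}
\Psi(x,y)=\int_1^x\gamma_-(s)\,ds+
\begin{cases}
0,&y\ge0,\\[2pt]
2\displaystyle\int_1^x\Big[s^2-1+\frac{s}{ay}\Big]_+ds,&y<0,
\end{cases}
\end{equation}
where $[t]_+=\max(t,0)$. For $x<-1$ put $\Psi(x,y)=\Psi(-x,-y)$. The second integral vanishes near $x=1$ and, for bounded $x$, near $y=0$, and $\Psi$ is of class $C^1$. We take
\begin{equation}\label{W}
W=\frac12|\dot x|^2-\frac a2x\cdot Mx+\sum_i\Big[\frac{x_i^2}2+\frac a3x_i^3y_i-\frac a3\int_0^{y_i}\chi(s)^3ds+\frac{a^2}3\Psi(x_i,y_i)\Big].
\end{equation}
From $\ddot x=ay-x-ax^2y-M\dot x$ and $y=\dot x+Mx$ we get
\[
\tfrac{d}{dt}\big(\tfrac12|\dot x|^2-\tfrac a2x\cdot Mx+\tfrac12|x|^2\big)=-\dot x\cdot A\dot x-a\sum x^2y\dot x .
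\]
The last term is cancelled on differentiating $\frac a3x^3y$. Therefore
\begin{equation}\label{Wdot}
\dot W=-\dot x\cdot A\dot x+\frac a3\sum_i\mathcal R(x_i,y_i)-\frac{a^2}3\sum_i\Psi_x(x_i,y_i)(Mx)_i ,
\end{equation}
where $\mathcal R=(x^3-\chi^3)f+ay\Psi_x+a\Psi_yf$.

\smallskip
(ii) \emph{We have $\mathcal R\le0$, with equality only if $x=\chi(y)$.} For $|x|\le1$ this follows from \eqref{factor}, since $1+x\chi>0$. By symmetry it remains to treat $x>1$.

For $y<0$, the bracket in \eqref{Psi} equals $f(s,y)/(a|y|)$. For $y\ge0$ we have $f<0$. Using $ay(x^2-1)=-(f+x)$, we find in both cases
\[
ay\Psi_x=-(x^3-1)(f+x)-2[f]_+ .
\]
The bracket decreases with $y$, so $\Psi_y\le0$. It is also a convex function of $s$ that is negative at $s=1$. Hence $\Psi_y\ne0$ only if the bracket is positive at $s=x$, that is, only if $f>0$. Thus $\Psi_yf\le0$. Since $0<1-\chi^3<2$,
\[
\mathcal R=(1-\chi^3)f-2[f]_+-x(x^3-1)+a\Psi_yf\le-x(x^3-1)<0 .
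\]

\smallskip
(iii) \emph{The last sum in \eqref{Wdot} is nonnegative.} Let $\psi_i=|\Psi_x(x_i,y_i)|$ and $r_i=|x_i|$. By \eqref{Psi}, $\Psi_x$ has the sign of $x_i$ or vanishes, and $\gamma_-(r_i)\le\psi_i\le\gamma_+(r_i)$. As $P$ is symmetric with unit row sums and $Q\le\rho$,
\[
\sum_i\Psi_x(x_i,y_i)(Mx)_i\ge\frac\epsilon2\sum_{i,j}P_{ij}\big[\psi_i(r_i-\rho r_j)+\psi_j(r_j-\rho r_i)\big].
\]
Take a pair with $r_i\le r_j$. The second term in the bracket is nonnegative. The first can be negative only when $1<r_i<\rho r_j$, and then the bracket is nonnegative by Lemma 1.

\smallskip
(iv) \emph{Boundedness and convergence.} Let $C$ denote constants that depend only on the parameters. We have $\Psi\ge x^6/6-x^4/4-C(1+|x|^3)$ and $|\int_0^y\chi^3|\le|y|$. Substitute $y=\dot x+Mx$ in \eqref{W} and put $\omega=\dot x+\frac a3x^3$. Then
\[
W\ge\tfrac12|\omega|^2+\tfrac a3x^3\cdot Mx-\tfrac{a^2}{12}\sum x^4-C(1+|\omega|+|x|^3).
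\]
By \eqref{young} and $\mu\ge a$, the two quartic terms add up to at least $\frac{a^2}4\sum x^4$. So $W$ is radially unbounded. Since $\dot W\le0$, every solution is bounded.

On its $\omega$-limit set $\dot W=0$, and so $x_i=\chi(y_i)$ for all $i$. There $\dot y=0$ by \eqref{factor}, and hence $\dot x=0$. The limit set is thus a connected set of fixed points. As these are finite in number, it is a single point.

\smallskip
(v) \emph{The pair with $Q>0.97$.} Here $\epsilon>10\mu$. Put $u=(x_1+x_2)/2$, $v=(x_1-x_2)/2$, $\eta=u^2+v^2$, $\alpha=\epsilon+2\mu$ and $\beta=2\epsilon+\mu$. Eliminating $y$ from \eqref{sys} gives
\begin{subequations}\label{uv}
\begin{align}
\ddot u+(\mu-a+a\eta)\dot u+2auv\dot v+u\,(1-a\mu+a\mu u^2+a\beta v^2)&=0,\\
\ddot v+(\epsilon-a+a\eta)\dot v+2auv\dot u+v\,(1-a\epsilon+a\epsilon v^2+a\alpha u^2)&=0.
\end{align}
\end{subequations}
We first bound $v$. The variable $s=\dot v-(2\mu+a)v+\frac a3v^3+au^2v$ obeys an equation free of $u$:
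\[
\dot s=-\alpha s-\phi(v),\qquad\phi(v)=c_0v+c_1v^3,
\]
with $c_0=1+2\mu(\alpha+a)>0$ and $c_1=2a(\epsilon-\mu)/3>0$. Let $\Phi(v)=\int_0^v\phi$ and $L=s^2/2+\Phi(v)$. Then
\[
\dot L\le-\alpha s^2+v\phi(v)\big(2\mu+a-\tfrac a3v^2\big).
\]
Put $v_0^2=3+6\mu/a$. Since $2\mu+a\le\alpha$, the right side is negative unless $|v|\le v_0$ and $s^2\le v_0\phi(v_0)$. At such points $L\le c_0v_0^2+\frac34c_1v_0^4\le\Phi(\sqrt2v_0)$. The sublevel sets of $L$ in the $(v,s)$ plane are compact, so $\limsup L\le\Phi(\sqrt2v_0)$. With $K=\epsilon/a-1$ and $\epsilon>10\mu\ge6\mu+4a$, this yields
\begin{equation}\label{vbound}
\limsup_{t\to\infty}v^2\le6+12\mu/a<2K .
\end{equation}
Now consider the radially unbounded function
\[
E=\frac\alpha2\Big[\dot u^2+(1-a\mu)u^2+\frac{a\mu}2u^4\Big]+\frac\beta2\Big[\dot v^2+(1-a\epsilon)v^2+\frac{a\epsilon}2v^4\Big]+\frac{a\alpha\beta}2u^2v^2 .
\]
By \eqref{uv} and $\mu\ge a$,
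\[
\dot E\le-a\big[\alpha\eta\,\dot u^2+\beta(K+\eta)\dot v^2+2(\alpha+\beta)uv\,\dot u\dot v\big].
\]
Since $1\le\beta/\alpha\le2$, we have $(\alpha+\beta)^2\le\frac92\alpha\beta$. If $\eta>0$ and $v^2<2K$, then $\eta^2\ge4u^2v^2$ and $K\eta>u^2v^2/2$, so $\eta(K+\eta)>\frac92u^2v^2$. The form in brackets is then positive definite in $(\dot u,\dot v)$. It is semidefinite when $\eta=0$.

By \eqref{vbound}, $E$ is eventually nonincreasing, so the solution is bounded. On its limit set, at every instant, either $\eta=0$ or $\dot u=\dot v=0$. A nonzero velocity would force $u=v=0$ on a time interval, which is absurd. So the limit set consists of fixed points, and it is again a single point. $\square$

\medskip
It remains to decide which fixed points are reached. To each fixed point we attach the symmetric matrix
\begin{equation}\label{H}
H=\operatorname{diag}\Big[\frac{1+x_i^2}{(1-x_i^2)^2}\Big]-aM .
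\end{equation}

\noindent\textbf{Lemma 2.} \emph{If $H$ has a negative eigenvalue, the Jacobian has a positive eigenvalue. If $H$ is positive definite, $\mu\ge a$ and all $x_i\ne0$, then all eigenvalues of the Jacobian have negative real part.}

\medskip
\noindent\emph{Proof.} Let $D=\operatorname{diag}[a(1-x_i^2)]$ and $G=\operatorname{diag}[(1+x_i^2)/(1-x_i^2)]$, both positive. The variational equations are $\delta\dot x=\delta y-M\delta x$ and $\delta\dot y=D\delta y-G\delta x$. A number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an eigenvalue exactly when
\[
S(\lambda)=G^{-1}(\lambda-D)+(\lambda+M)^{-1}
\]
is singular. Inversion reverses the order of positive definite matrices. Hence $S(0)=M^{-1}-DG^{-1}$ is positive definite, or semidefinite, exactly when $H=a(GD^{-1}-M)$ is.

For real $\lambda\ge0$ the matrix $S(\lambda)$ is symmetric, and it is positive definite for large $\lambda$. If $S(0)$ has a negative eigenvalue, then $S(\lambda)$ is singular at some $\lambda>0$. This proves the first claim.

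Under the second set of hypotheses, $D<\mu I$. For real $\lambda\ge0$ we have $(\lambda+M)^{-1}\ge\frac{\mu}{\lambda+\mu}M^{-1}$, whence
\[
S(\lambda)>\lambda G^{-1}\Big(I-\frac{D}{\lambda+\mu}\Big)\ge0 .
\]
For nonreal $\lambda$, suppose $S(\lambda)w=0$ with $w\ne0$. Let $\hat w_k$ be the components of $w$ in an orthonormal eigenbasis of $M$. The imaginary part of $w^*S(\lambda)w=0$ gives
\[
Z:=w^*G^{-1}w=\sum_k\frac{|\hat w_k|^2}{|\lambda+m_k|^2}.
\]
The real part then gives $2Z\operatorname{Re}\lambda\le(\max_iD_{ii}-\mu)Z<0$. $\square$

\medskip
A \emph{pattern} is a choice of sign for each oscillator. Let $p\in[\frac12,1]$ be the fraction of oscillators that carry the majority sign, and define
\begin{equation}\label{epsp}
\epsilon_p=\frac1a\quad\Big(p\le\frac23\Big),\qquad
\epsilon_p=\frac{(2-Qp)(1-Q+Qp)}{2a\,(1+Q-2Qp)^2}\quad\Big(p>\frac23\Big).
\end{equation}

\noindent\textbf{Theorem 3.} \emph{Let $\mu\ge a$ and $\nu>1/a$.}

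\emph{(a) On any network covered by Theorem 2, if $\nu>2a\mu^2-\mu$, then Lebesgue-almost every solution converges to an IHSS.}

\emph{(b) For mean-field coupling and any $Q<1$, each pattern with $\epsilon\ge\epsilon_p$ carries a distinguished fixed point, whose $x_i$ have the prescribed signs and are equal whenever their signs agree. It is exponentially stable if $\epsilon>\epsilon_p$. Every other fixed point has a positive eigenvalue. Under the hypothesis of Theorem 2, almost every solution converges to one of the distinguished points.}

\medskip
\noindent\emph{Proof.} Suppose a fixed point has a positive eigenvalue. By the center-stable manifold theorem \cite{shub}, the points whose forward orbits stay near it lie in a $C^1$ manifold of positive codimension. Its basin is contained in countably many preimages of this manifold under the flow, and so has measure zero. There are finitely many fixed points. Whenever Theorem 2 applies, Lemma 2 therefore shows that almost every solution converges to a fixed point with $H\ge0$.

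At the origin $H=I-aM$, and at the NT-AD states $H=a[(2a\mu^2-\mu)I-M]$. Both have a negative eigenvalue under the assumptions of (a), which proves that part.

For (b), put $\kappa=a\epsilon>1$. Equation \eqref{fp} becomes
\[
g(x_i)=m,\qquad m=\frac QN\sum_jx_j,\qquad g(x)=x-\frac{x}{\kappa(1-x^2)},
\]
and \eqref{H} becomes
\[
H/\kappa=-\operatorname{diag}[g'(x_i)]+\frac QN\mathbf 1\mathbf 1^T ,
\]
where $\mathbf 1=(1,\dots,1)^T$. Define $\sigma\in(0,1)$ by $\kappa=(1+\sigma^2)/(1-\sigma^2)^2$. The odd function $g$ has $g'>0$ for $|x|<\sigma$ and $g'<0$ for $\sigma<|x|<1$. Its local maximum is $m_*=g(\sigma)=2\sigma^3/(1+\sigma^2)$.

The equation $g(x)=m$ thus has two decreasing outer branches, $x_+(m)\ge\sigma$ for $m\le m_*$ and $x_-(m)=-x_+(-m)$. It also has a middle branch $x_0(m)$ for $|m|<m_*$. These are the roots of $x^3-mx^2-(1-1/\kappa)x+m$, so
\begin{equation}\label{roots}
x_++x_0+x_-=m,\qquad x_-(m_*)=m_*-2\sigma=-\frac{2\sigma}{1+\sigma^2}.
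\end{equation}

Consider first the fixed points that use only the outer branches. These are the distinguished points. By symmetry we may take the majority to be positive. The mean field must then be a zero of
\[
F(m)=Q\,[\,p\,x_+(m)+(1-p)x_-(m)\,]-m .
\]
This function is strictly decreasing and $F(0)\ge0$. It therefore has at most one zero, and it has one exactly when $F(m_*)\le0$. By \eqref{roots} this condition is
\begin{equation}\label{cond}
\sigma^2(2-Qp)\ge Q(3p-2).
\end{equation}
It holds strictly for $p\le2/3$. For $p>2/3$, the relation between $\sigma$ and $\kappa$ turns it into $\epsilon\ge\epsilon_p$. When \eqref{cond} is strict we have $0\le m<m_*$, so all $g'(x_i)<0$. Then $H$ is positive definite, and Lemma 2 gives exponential stability.

Now suppose that the middle branch is occupied. If it holds two oscillators $i$ and $j$, then $H$ is negative on the difference of the $i$th and $j$th unit vectors. If it holds exactly one, let $n_\pm$ be the populations of the outer branches. Along each branch $dx/dm=1/g'(x)$, so
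\[
\det(H/\kappa)=\Big(1-\frac QNT\Big)\prod_i[-g'(x_i)],
\]
where, by \eqref{roots},
\[
T=x_0'+n_+x_+'+n_-x_-'=1+(n_+-1)x_+'+(n_--1)x_-' .
\]
The product is negative, so it suffices to show $QT<N$. This is clear if $Q=0$. It is also clear if both $n_\pm\ge1$, since then $T\le1$.

In the remaining case we may assume $Q>0$, $n_-=0$ and $n_+=N-1$. Put $r(m)=-x_-(m)$, so that $T\le1+r'$. The definition of $m$ and \eqref{roots} give
\[
(N-Q)\,m=Q\,[(N-2)x_++r]\ge Qr>0 .
\]
The function $r$ is concave, being the inverse of the convex increasing function $-g$ on $(\sigma,1)$, and $r(0)>0$. Hence $r'<r/m\le(N-Q)/Q$, and $QT<N$. So $H$ has a negative eigenvalue, and Lemma 2 completes the proof. $\square$

\medskip
Theorem 3 shows how abruptly multistability sets in. If $Q\le1-a^2$, there is a single attractor at $\epsilon=1/a$. For every larger $\epsilon$, all the patterns with $p\le2/3$ are attractors. By Hoeffding's inequality they number at least $2^N(1-2e^{-N/18})$. This accounts for the many patterns seen in Ref.~\cite{chimera}. The bounds $1/3$ and $2/3$ on cluster size are familiar from normal forms with permutation symmetry \cite{elmhirst}, and related cluster bifurcations have been analyzed in Ref.~\cite{kemeth}. Equation \eqref{epsp} gives the stability boundary of the full equations at any distance from the bifurcation. Its end point $\epsilon_1=(2-Q)/[2a(1-Q)^2]$ is the NT-AD threshold found for two oscillators in Ref.~\cite{bg2}.

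We now apply the theorems to the parameter values of the circuit in Ref.~\cite{bg2}, where $a=0.35$. For $Q=0.3$, a periodic orbit exists for $\epsilon<0.5$, and every solution tends to AD for $0.5\le\epsilon\le1/a\approx2.857$. From there up to $\epsilon_1\approx4.956$, almost every solution tends to OD. Beyond $\epsilon_1$, almost every solution tends to OD or NT-AD. For $Q=0.95$, the OD state of the pair is locally stable from $\epsilon\approx4.47$ \cite{bg2}, but a periodic orbit persists for all $\epsilon<7$. For $\epsilon\ge7$ every solution comes to rest, whatever the number of oscillators. More generally, for any $a>0$ and $Q\le0.97$, the oscillating branch of a hysteresis loop such as that of Ref.~\cite{verma} cannot extend past $\epsilon=a/(1-Q)$.

Reference \cite{bg2} attributes the absence of NT-AD in the experiment to its destruction by any parameter mismatch. This needs a qualification. For $a\le1$ and $\epsilon>\epsilon_1$ the NT-AD states are hyperbolic sinks, so by the implicit function theorem they persist when $a$ is replaced by nearby values $a_1\ne a_2$. A small mismatch removes the exact equality $x_1=x_2$, but it leaves a stable steady state with $x_1-x_2=O(|a_1-a_2|)$.

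In conclusion, we have turned the local bifurcation diagram of the AD-OD transition in coupled VdP oscillators into a global one. For the mean-field pair with $a\le1$, every solution comes to rest if and only if $\epsilon(1-Q)\ge a$, and the limits of almost all solutions are listed explicitly. The same criterion holds on every undirected network with $Q\le0.97$. For mean-field coupling with $a\ge0.174$, this covers the entire range $Q\le1-a^2$ in which the transition occurs. Two questions remain open. For $N\ge3$ and $0.97<Q<1$ we have proved convergence only inside the AD window, although the classification of stable states in Theorem 3(b) holds there too. For $a>1$ the condition $\epsilon(1-Q)\ge a$ is sufficient, but we have not determined the exact threshold.

\begin{thebibliography}{99}
\bibitem{kosprep} A. Koseska, E. Volkov, and J. Kurths, Phys. Rep. \textbf{531}, 173 (2013).
\bibitem{saxena} G. Saxena, A. Prasad, and R. Ramaswamy, Phys. Rep. \textbf{521}, 205 (2012).
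\bibitem{kosprl} A. Koseska, E. Volkov, and J. Kurths, Phys. Rev. Lett. \textbf{111}, 024103 (2013).
\bibitem{zou} W. Zou, D. V. Senthilkumar, A. Koseska, and J. Kurths, Phys. Rev. E \textbf{88}, 050901(R) (2013); W. Zou, D. V. Senthilkumar, J. Duan, and J. Kurths, Phys. Rev. E \textbf{90}, 032906 (2014).
\bibitem{bg1} T. Banerjee and D. Ghosh, Phys. Rev. E \textbf{89}, 052912 (2014).
\bibitem{bg2} T. Banerjee and D. Ghosh, Phys. Rev. E \textbf{89}, 062902 (2014); arXiv:1404.0693.
\bibitem{chimera} T. Banerjee, arXiv:1409.7895.
\bibitem{revival} D. Ghosh, T. Banerjee, and J. Kurths, Phys. Rev. E \textbf{92}, 052908 (2015); arXiv:1508.07835.
\bibitem{verma} U. K. Verma, A. Sharma, N. K. Kamal, J. Kurths, and M. D. Shrimali, Sci. Rep. \textbf{7}, 7936 (2017).
\bibitem{atay} F. M. Atay, Physica D \textbf{183}, 1 (2003); arXiv:nlin/0401033.
\bibitem{bm} R. K. Brayton and J. K. Moser, Quart. Appl. Math. \textbf{22}, 1 (1964).
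\bibitem{khalil} H. K. Khalil, \emph{Nonlinear Systems}, 3rd ed. (Prentice Hall, 2002), Sec. 4.2.
\bibitem{perko} L. Perko, \emph{Differential Equations and Dynamical Systems}, 3rd ed. (Springer, 2001), Sec. 3.8.
\bibitem{shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987), Theorem III.7.
\bibitem{elmhirst} T. Elmhirst, Int. J. Bifurcation Chaos \textbf{14}, 1017 (2004).
\bibitem{kemeth} B. Fiedler, S. W. Haugland, F. P. Kemeth, and K. Krischer, arXiv:2008.06944; F. P. Kemeth \emph{et al.}, arXiv:2010.06221.
\end{thebibliography}

\end{document}
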